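\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\D}{{(1,2)}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

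\title{A short proof of the definability of Berkovich curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cubides Kovacsics and Poineau showed that the points of types 1 and 2 of an algebraic or strictly affinoid curve form an explicit definable set, that morphisms act definably on these sets, and that their definable subsets are the radial ones. We give a short proof of the three statements. The charts are read off a single semistable model, the image of a point is located by two open discs, and radiality comes from quantifier elimination along the paths that join rational points to the skeleton. The compatibility hypothesis in their theorem on morphisms turns out to be unnecessary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$, complete for a non-trivial non-archimedean absolute value. The points of types 1 and 2 of the Berkovich affine line are the closed discs of $k$ with radius in $|k|$, so they form a definable set. Pablo Cubides Kovacsics and J\'er\^ome Poineau \cite{CKP} extended this to every curve $X$ that is algebraic or strictly $k$-affinoid, the language being enriched with analytic functions in the second case. Their result has three parts. First, $X$ has a \emph{facade} $\cS$, that is, a triangulation with definable charts, which identifies its points of types 1 and 2 with an explicit definable set $X^\cS$ \cite[Theorem 4.3]{CKP}. Second, and this is their main theorem, a morphism that is definable on $k$-points and admits compatible triangulations induces a definable map between these sets \cite[Theorem 4.12]{CKP}. Third, the definable subsets of $X^\cS$ correspond bijectively to the radial subsets of $X$ \cite[Theorem 7.5]{CKP}.

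We give short proofs of all three parts (Theorems \ref{thm:existence}, \ref{thm:main} and \ref{thm:radial}). The second is obtained without the compatibility hypothesis, a possibility raised in the last remark of \cite{CKP}. In particular, it covers morphisms that are constant on some components.

\medbreak

The construction of facades in \cite{CKP} goes through a local study at each type of point, a separation argument and a Boolean calculus of discs, annuli and tubes. We use instead the fact that the reduction map of a semistable model is definable. Its fibres are the required pieces, and the only computation takes place at the nodes.

The other two parts rest on the map $\gamma(a,r)$ that moves a $k$-point $a$ towards the skeleton until it has radius $r$. A point of type 2 is the only common boundary point of two disjoint open discs attached to it. This gives a formula for the graph of a morphism in terms of $\gamma$ and of $k$-points, valid for arbitrary facades (Lemma \ref{lem:twodiscs}). It replaces the simultaneous semistable reduction theorem and the induction on refinements. Finally, we pull a definable subset of $X^\cS$ back by $\gamma$, eliminate quantifiers, and add to the triangulation the zeros of the functions that appear. This replaces the classification of definable sets of discs and the orthogonality arguments of \cite[Sections 5 and 6]{CKP}.

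Besides basic affinoid geometry, we quote the semistable reduction theorem with the classical description of formal fibres, Lipshitz's quantifier elimination, and the theorem of Cluckers and Lipshitz on terms in one variable. The proof in \cite{CKP} depends on these three theorems too. We also quote van der Put's embedding of smooth affinoid curves in projective ones, so that semistable reduction is needed for projective curves only.

\medbreak

The subject starts with Ehud Hrushovski and Fran\c{c}ois Loeser, who proved that the stable completion of an algebraic curve is iso-definable \cite[Theorem 7.1.1]{HL}. Their view of a point of type 2 as a generic type lies behind Lemma \ref{lem:twodiscs}, as does the description of morphisms of discs by their $k$-points in \cite[Section 2]{CKP}. Building on \cite{HL}, Antoine Ducros and Fran\c{c}ois Loeser \cite{DL} recently constructed triangulations with finitely many algebraic coordinates for algebraic curves over valued fields of any rank. They deduce semistable reduction rather than assume it, so in the algebraic case they prove more than our Section \ref{sec:facades}, with a much longer argument. Obtaining coordinates by lifting functions from the reduction is a classical device, see \cite{BL}, and is also used in \cite{CKP}.

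Radial sets are due to Michael Temkin \cite{Tem}. John Welliaveetil \cite{Wel} related them to definability by studying definable paths towards a skeleton, and our use of $\gamma$ is in the same spirit. That $\gamma$ is definable is a special case of \cite[Remark 4.17]{CKP}, where it is a closing observation; we take it as the starting point. The induction on terms in Proposition \ref{prop:normalform} is an easy instance of a standard method in the theory of subanalytic sets, see \cite[Section 5]{CL}. We do not revisit the two applications given in \cite{CKP}, to multiplicity loci and to the comparison with stable completions.

\medbreak

Section \ref{sec:prelim} collects notation and quoted results. We construct facades in Section \ref{sec:facades}, treat morphisms in Section \ref{sec:morphisms} and describe the definable subsets in Section \ref{sec:radial}.

\subsection*{Further directions}
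Lemma \ref{lem:twodiscs} gives the same formula for all morphisms between two fixed curves, so it applies uniformly to definable families of morphisms. We have not considered families in which the curves vary.

\section{Preliminaries}\label{sec:prelim}

We write $k^\circ$, $k^{\circ\circ}$ and $\tilde k$ for the valuation ring, its maximal ideal and the residue field. We set $[0,1]_k:=[0,1]\cap|k|$. Boolean combinations are always finite.

\subsection{Berkovich curves}

A \emph{curve} is a reduced, separated, strictly $k$-analytic space of pure dimension 1. An \emph{algebraic curve} is a reduced separated $k$-scheme of finite type and pure dimension 1. For a subset $A$ of a curve, $A^{(i)}$ is its set of points of type $i$, and $A^\D:=A^{(1)}\cup A^{(2)}$. We also write $A(k)$ for $A^{(1)}$.

In the affine line with coordinate $T$, the closed and open discs are $\DD(c,r)$ and $\DD^-(c,r)$, and $\eta_{c,r}$ is the maximal point of $\DD(c,r)$. The radius $\rad(y)$ of a point $y$ is the infimum of the radii of the closed discs containing it. An \emph{open annulus} is a curve with an isomorphism $u$, called a \emph{coordinate}, onto some $\{r_1<|T|<r_2\}$ with $0\le r_1<r_2\le\infty$.

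We use the following elementary facts freely (for annuli, see \cite[Proposition 2.2]{BPR}). A series $\sum_{n\ge1}c_nT^n$ with $|c_n|\le|c_1|=1$ is an automorphism of $\DD^-(0,1)$, and every automorphism preserves radii. The absolute value of an invertible function is constant on an open disc, and has the form $\lambda|u|^n$, with $\lambda\in|k^\times|$ and $n\in\mathbb Z$, on an annulus. If $|g-u|<|u|$ everywhere on an open annulus, or on a circle $\{|u|=r\}$ with $r\in|k^\times|$, then $g$ is again a coordinate on it.

\subsubsection{Tubes}

A \emph{tube centered at} $x\in X^{(2)}$ is a connected affinoid domain $W\ni x$ such that the connected components of $W\setminus\{x\}$ are open discs. We call them the \emph{classes} of $W$. Recall that $W$ is then strictly affinoid with $x$ as its only Shilov point, and that its canonical reduction $\widetilde W$ is a non-empty affine open subset of the residue curve $\cC_x$. The map $\red\colon W\to\widetilde W$ sends $x$ to the generic point, and the classes are its fibres over the closed points (see \cite[Section 2.4]{Ber} and \cite[Section 2]{BL}). Removing finitely many classes from $W$ gives another tube, which we call a \emph{subtube}.

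\begin{lemma}\label{lem:tube}
Let $W$ be a tube centered at $x$.
\begin{enumerate}[$i)$]
\item If $g\in\cO(W)$, then $|g|$ is constant on some subtube. If $g(x)=0$, then $g=0$.
\item Every strictly affinoid domain of $W$ containing $x$ contains a subtube.
\end{enumerate}
\end{lemma}

\begin{proof}
The supremum norm of $g$ is $|g(x)|$. If it is not zero, scale $g$ so that it is $1$ and remove the classes over the zeros of $\tilde g$. This proves $i)$. By the Gerritzen--Grauert theorem \cite[7.3.5/3]{BGR}, a domain as in $ii)$ is a finite union of rational domains. One of them contains $x$, and we apply $i)$ to the functions that define it.
\end{proof}

\subsubsection{Triangulations}\label{sec:triangulations}

\begin{definition}
A \emph{triangulation} of a curve $X$ is a finite set $S\subseteq X^\D$, meeting every connected component, such that the components of $X\setminus S$ are finitely many open annuli together with open unit discs, the boundary of each disc being a single point of $S^{(2)}$.
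\end{definition}

The \emph{skeleton} $\Gamma$ is the union of $S$ and of the skeleta of the annuli. Each component $D$ of $X\setminus\Gamma$ is an open unit disc with one boundary point, and the retraction $\tau\colon X\to\Gamma$ sends $D$ to that point. Let $\rho\colon X\to[0,1]$ be the radius on each such $D$, and $1$ on $\Gamma$. The \emph{cells} of $S$ are the annuli of $X\setminus S$ and the sets $\tau^{-1}(x)$ for $x\in S^{(2)}$. They form a finite partition of $X\setminus S^{(1)}$.

Let $a\in X(k)\setminus S$. Identify its component in $X\setminus\Gamma$ with $\DD^-(0,1)$ so that $a=0$. For $r\in[0,1]_k$, set
\[
\gamma(a,r):=\begin{cases}\eta_{0,r}&\text{if } r<1,\\ \tau(a)&\text{if } r=1,\end{cases}
\qquad\text{and, if } r>0,\qquad \Delta(a,r):=\DD^-(0,r).
\]
Neither depends on the identification. We have $\rho(\gamma(a,r))=r$ and $\tau(\gamma(a,r))=\tau(a)$, and the image of $\gamma$ is $X^\D\setminus S^{(1)}$. If $x=\gamma(a,r)$ with $r>0$, we call $\Delta(a,r)$ a \emph{disc at $x$}. Its closure in $X$ is $\Delta(a,r)\cup\{x\}$, and its $k$-points are dense in this closure.

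We recall how triangulations are refined, which only involves the geometry of the line (see \cite[Section 3]{BPR}). Every finite set $F\subseteq X^\D$ lies in a triangulation containing $S$: add to $S$ the sets $F$ and $\tau(F)$, and the points where the arcs from $F$ to $\Gamma$ merge. If $S'\supseteq S$ is any triangulation, we write $\Gamma',\tau',\rho',\gamma'$ for its data. Then $\Gamma\subseteq\Gamma'$, and each cell of $S'$ is of one of two kinds.
\begin{enumerate}
\item[(C1)] It is obtained from $\tau^{-1}(x)$, for some $x\in S^{(2)}$, by removing the discs that meet $S'$.
\item[(C2)] It lies in a component $U$ of $X\setminus S$. Once $U$ is identified with a disc or an annulus in the line, the cell is an annulus $\{r_1<|T-c|<r_2\}$, or a disc $\DD(c,r_0)$ minus finitely many open discs of radius $r_0$. It is cut out in $U$ by inequalities with radii in $|k|$.
\end{enumerate}

\subsubsection{Semistable models}

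The following is the semistable reduction theorem with the description of formal fibres (\cite[Theorem 7.1, Propositions 2.2 and 2.3]{BL}, see also \cite[Section 4]{BPR}). Part $iii)$ is the slope formula \cite[Theorem 5.15]{BPR}, written in a coordinate.

\begin{theorem}\label{thm:semistable}
A smooth projective curve $C$ over $k$ has a proper, flat, finitely presented model $\cX$ over $k^\circ$ whose special fibre $\cX_s$ is reduced with at worst nodes. The map $\red\colon C^\an\to\cX_s$ has the following properties.
\begin{enumerate}[$i)$]
\item Each generic point has one preimage, of type 2, and these preimages form a triangulation $S$. The preimage of an irreducible affine open subset $U$ of the smooth locus is a tube with canonical reduction $U$.
\item The components of $C^\an\setminus S$ are the fibres over the closed points. The fibre over a smooth point is a disc $\{|u|<1\}$. The fibre over a node is an annulus $\{|\pi|<|u|<1\}$, with $\pi\in k^{\circ\circ}\setminus\{0\}$, whose two ends correspond to the two branches of the node.
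\item Let $\alpha$ be a closed point and $g\in\cO_{\cX,\alpha}$. On $\red^{-1}(\alpha)$ we have $|g|\le1$. If $g=\sum c_nu^n$ there, then $\tilde g$ has order $\inf\{n:|c_n|=1\}$ at $\alpha$ on the branch corresponding to the end $|u|\to1$. \qed
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{vdP}}]\label{thm:vdP}
A normal strictly $k$-affinoid curve is isomorphic to an affinoid domain in the analytification of a smooth projective curve. \qed
\end{theorem}

The curves need not be connected in these statements. The topological boundary of such an affinoid domain is its Shilov boundary, a finite set of points of type 2 \cite[Sections 2.4 and 2.5]{Ber}.

\subsection{Model theory of valued fields}

The language $\cL_\BB$ has sorts for $k$, $|k|$, $\tilde k$ and $\BB:=\{\eta_{c,r}:c\in k,\ r\in|k|\}$, with their usual structure and the map $(c,r)\mapsto\eta_{c,r}$. The language $\cL_\BB^\an$ also has a symbol for the inverse, with $0^{-1}=0$, and symbols for Lipshitz's separated power series \cite{Lip}. These series lie in the rings $k^\circ\{X_1,\dots,X_m\}[\![Y_1,\dots,Y_n]\!]$ and include all of $k^\circ\{X_1,\dots,X_m\}$. They are evaluated on $(k^\circ)^m\times(k^{\circ\circ})^n$ and extended by $0$. Throughout, $\cL$ is one of these two languages, and \emph{definable} means $\cL$-definable with parameters. A \emph{term} is an $\cL_\BB^\an$-term of the valued field sort, with parameters.

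Varieties over $k$ or $\tilde k$ and their morphisms are definable in the usual way. If $X$ is strictly affinoid, a closed embedding in a unit polydisc makes $X(k)$ an $\cL_\BB^\an$-definable set on which every analytic function is definable. Hence morphisms between strictly affinoid spaces are $\cL_\BB^\an$-definable on $k$-points, and the choice of embedding is immaterial. So is any morphism $X\to\PP^{N,\an}$, since the preimages of the $N+1$ standard unit polydiscs are strictly affinoid and cover $X$.

\begin{theorem}\label{thm:QE}\leavevmode
\begin{enumerate}[$i)$]
\item Every $\cL_\BB^\an$-definable subset of $k^N\times|k|$ is a Boolean combination of sets
\[\{(z,r):|t(z)|\,r^m\le|t'(z)|\,r^n\},\]
where $t,t'$ are terms and $m,n\in\NN$.
\item Let $t$ be a term in one variable. Then $k$ is a finite union of Boolean combinations of sets $\{|P|\le|Q|\}$, with $P,Q\in k[T]$, on each of which $|t|$ is the absolute value of a rational function without poles there. \qed
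\end{enumerate}
\end{theorem}

Part $i)$ is quantifier elimination \cite[Theorem 3.8.2]{Lip}; see \cite[Section 2.1]{Mar} for the version with value group variables. Part $ii)$ is contained in \cite[Theorem 5.5.3]{CL}. The references work in $k^\circ$, and one reaches the rest of $k$ by inverting variables. Combining the two parts and clearing denominators, we see that \emph{for $N=1$ the terms in $i)$ may be taken to be polynomials}.

\section{Definable charts on curves}\label{sec:facades}

From now on, each curve $X$ comes with an identification of $X(k)$ with a definable set. In the existence statements of this section it is the one described above. Elsewhere it is arbitrary.

\subsection{Facades}

The following is \cite[Definition 4.2]{CKP} in our notation.

\begin{definition}
An \emph{$\cL$-facade} $\cS$ of $X$ consists of a triangulation $S$, of a tube $W_x$ for each $x\in S^{(2)}$, obtained from $\tau^{-1}(x)$ by removing finitely many components of $X\setminus S$, and of a function $f_V\in\cO(V)$ for each \emph{piece} $V$. The pieces are the annuli of $X\setminus S$, the tubes $W_x$ and the removed discs. The functions $f_V$, called \emph{charts}, must satisfy the following conditions.
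\begin{enumerate}[$i)$]
\item If $V$ is an annulus (resp.\ a disc), $f_V$ is an isomorphism onto some $\{r_1<|T-c|<r_2\}$ (resp.\ some $\DD^-(c,1)$).
\item If $V=W_x$, then $f_V(x)=\eta_{0,1}$ and $f_V$ maps each class isomorphically onto an open unit disc.
\item The sets $V(k)$ and the maps $f_V\colon V(k)\to k$ and $\red\colon W_x(k)\to\cC_x(\tilde k)$ are definable.
\end{enumerate}
\end{definition}

In $ii)$, the reduction $\tilde f_V$ is non-constant, so $f_V(V)$ is $\DD(0,1)$ minus finitely many open unit discs.

\begin{remark}\label{rem:component}
A component $U$ of $X\setminus S$ is a piece or a class of some $W_x$. In both cases $U(k)$ is definable, and a chart identifies $U$ with a disc or an annulus in the line.
\end{remark}

\begin{lemma}\label{lem:refine}
If $S$ underlies a facade, so does every triangulation $S'\supseteq S$.
\end{lemma}

\begin{proof}
On cells of kind (C1), restrict the given data. A cell of kind (C2) lies in a component $U$ with a chart $f$ as in Remark \ref{rem:component}, so its $k$-points form a definable set. We take it as a piece. If it is an annulus, its chart is $f$. Otherwise it is a tube, and its chart is $(f-c)/\lambda$ with $|\lambda|=r_0$. The reduction map of this tube is the residue of its chart, hence is definable.
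\end{proof}

\subsection{Smooth projective curves}

\begin{proposition}\label{prop:projective}
If $C$ is a smooth projective curve, then $C^\an$ has an $\cL_\BB$-facade.
\end{proposition}

\begin{proof}
Let $\cX$ and $S$ be as in Theorem \ref{thm:semistable}. Cover $\cX$ by finitely many affine open sets $\operatorname{Spec}k^\circ[z_1,\dots,z_N]/I$. A point $a\in C(k)$ reduces into such a set if and only if it lies in its generic fibre and $|z_i(a)|\le1$ for all $i$. The coordinates of $\red(a)$ are then the residues of the $z_i(a)$. Thus $\red\colon C(k)\to\cX_s(\tilde k)$ is definable. The charts below are rational functions, so they are definable too.

\smallbreak
\textbf{Step 1:} \textit{Discs.} Let $\alpha$ be a smooth closed point, and let $g\in\cO_{\cX,\alpha}$ be such that $d\tilde g$ does not vanish at $\alpha$. Write $g=\sum_{n\ge0}c_nu^n$ on $\red^{-1}(\alpha)$. Theorem \ref{thm:semistable} $iii)$, applied to $g-c_0$, gives $|c_n|\le|c_1|=1$. So $g$ maps $\red^{-1}(\alpha)$ isomorphically onto $\DD^-(c_0,1)$.

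\smallbreak
\textbf{Step 2:} \textit{Tubes.} Let $x\in S$, and choose such a $g$ at one smooth point of the corresponding component. This point has an irreducible affine neighbourhood $U$ in the smooth locus along which $g$ is regular and $d\tilde g$ has no zero. By Step 1, $g$ is a chart on $W_x:=\red^{-1}(U)$. The rest of $\tau^{-1}(x)$ consists of the fibres over finitely many smooth points, and Step 1 gives a chart on each.

\smallbreak
\textbf{Step 3:} \textit{Annuli.} Let $\alpha$ be a node with fibre $A=\{|\pi|<|u|<1\}$. Set $v:=\pi/u$ and $M:=\max(|u|,|v|)$, so that $M<1$ on $A$. Choose $g\in\cO_{\cX,\alpha}$ whose reduction has order $1$ on the branch $|u|\to1$ and order at least $2$ on the branch $|v|\to1$. This is possible because the branches have distinct tangents. By Theorem \ref{thm:semistable} $iii)$, applied at both ends,
\[
g=c_0+\sum_{n\ge1}c_nu^n+\sum_{n\ge1}d_nv^n\qquad\text{with } c_n,d_n\in k^\circ,\quad |c_1|=1,\quad |d_1|<1.
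\]
After replacing $g$ by $(g-c_0)/c_1$, we have $|g-u|<M$ everywhere on $A$. By symmetry there is also $g'$ with $|g'-v|<M$. It follows that, inside $A$,
\[
\{|u|>|v|\}=\{|g|>|g'|\},\qquad \{|u|=|v|\}=\{|g|=|g'|\},\qquad \{|u|<|v|\}=\{|g|<|g'|\},
\]
so the $k$-points of these three sets are definable. The first and third are open annuli, on which $|g-u|<|u|$ and $|g'-v|<|v|$ respectively. Hence $g$ and $g'$ are charts on them. The second is a tube centered at the midpoint of the skeleton of $A$, and $g/\sqrt\pi$ maps it isomorphically onto $\{|T|=1\}$. This is a chart whose residue is the reduction map. Adding the midpoints to $S$, we obtain a facade.
\end{proof}

\subsection{Algebraic and affinoid curves}

\begin{theorem}\label{thm:existence}
The analytification of an algebraic curve has an $\cL_\BB$-facade. A strictly $k$-affinoid curve has an $\cL_\BB^\an$-facade.
\end{theorem}

\begin{proof}
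Let $X$ be the curve and $\nu\colon X'\to X$ its normalisation. Embed $X'$ in $C^\an$, with $C$ smooth and projective: as the complement of finitely many $k$-points in the first case, and by Theorem \ref{thm:vdP} in the second. The embedding and $\nu$ are definable on $k$-points in the stated language. The boundary of $X'$ in $C^\an$ is a finite set of points of type 1 or 2, and those of type 2 lie in $X'$.

By Proposition \ref{prop:projective} and Lemma \ref{lem:refine}, $C^\an$ has a facade whose triangulation $S$ contains this boundary and the preimages of the singular points of $X$. Each component of $C^\an\setminus S$ is then inside $X'$ or disjoint from it. For $x\in S^{(2)}\cap X'$, the set $W_x\cap X'$ is $W_x$ in the first case, and a subtube in the second by Lemma \ref{lem:tube}. Intersecting $S$ and the pieces with $X'$ therefore gives a facade of $X'$. Since $\nu$ is an isomorphism over the smooth locus of $X$, it carries the pieces and their charts to a facade of $X$ with triangulation $\nu(S\cap X')$.
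\end{proof}

\section{Definability of curves and of morphisms}\label{sec:morphisms}

\subsection{The definable set of a facade}

Let $\cS$ be a facade of $X$. For $x\in S^{(2)}$, with $f$ the chart of $W_x$, set
\[
Z_x:=\{(\alpha,\eta_{c,r})\in\widetilde W_x(\tilde k)\times\BB:\ |c|\le1,\ r<1,\ \tilde c=\tilde f(\alpha)\}.
\]
As in \cite[Definitions 4.9 and 4.10]{CKP}, we code $S$ by a finite definable set and put
\[
X^\cS:=S\ \sqcup\bigsqcup_{V\text{ annulus or disc}}f_V(V)^\D\ \sqcup\bigsqcup_{x\in S^{(2)}}Z_x,
\]
where $V$ runs through the pieces that are not tubes. The bijection $\varphi_\cS\colon X^\D\to X^\cS$ is the identity on $S$, is $f_V$ on each such $V$, and is $(\red,f_{W_x})$ on $W_x\setminus\{x\}$.

\begin{lemma}\label{lem:paths}
The map $\varphi_\cS\circ\gamma$, the set $X^\cS$ and the relation $b\in\Delta(a,r)$, for $b\in X(k)$, are definable.
\end{lemma}

\begin{proof}
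If $a$ lies in the piece $V$ with chart $f$, then
\[
\varphi_\cS(\gamma(a,r))=\begin{cases}
\eta_{f(a),\,r|f(a)-c|}&\text{if $V$ is an annulus and } f(V)=\{r_1<|T-c|<r_2\},\\
\eta_{f(a),r}&\text{if $V$ is a disc and } r<1,\\
(\red(a),\eta_{f(a),r})&\text{if $V$ is a tube and } r<1,\\
\text{the vertex }\tau(V)&\text{otherwise.}
\end{cases}
\]
This map is definable, and its image is $X^\cS$ minus a finite set. Finally, $b\in\Delta(a,r)$ if and only if $b\notin S$ and $\gamma(b,s)=\gamma(a,s)$ for some $s<r$.
\end{proof}

\subsection{Morphisms}

A morphism of curves $h\colon X_1\to X_2$ sends $X_1^\D$ into $X_2^\D$, because $\sH(x)$ is finite over $\sH(h(x))$ unless $h(x)$ is a $k$-point. Given facades $\cS_1$ and $\cS_2$, we set $h_{\cS_1\cS_2}:=\varphi_{\cS_2}\circ h\circ\varphi_{\cS_1}^{-1}$.

\begin{theorem}\label{thm:main}
Let $h\colon X_1\to X_2$ be a morphism of curves such that $X_1(k)\to X_2(k)$ is $\cL$-definable. Then $h_{\cS_1\cS_2}\colon X_1^{\cS_1}\to X_2^{\cS_2}$ is $\cL$-definable for all $\cL$-facades $\cS_1$ of $X_1$ and $\cS_2$ of $X_2$.
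\end{theorem}

The proof rests on the following criterion, in which the two facades are unrelated.

\begin{lemma}\label{lem:twodiscs}
Let $x\in X_1^{(2)}$ and $y\in X_2^\D$.
\begin{enumerate}[$i)$]
\item If $y$ is of type 1, then $h(x)=y$ if and only if $h(\Delta(k))=\{y\}$ for some disc $\Delta$ at $x$.
\item If $y$ is of type 2, then $h(x)=y$ if and only if there are discs $\Delta_1,\Delta_2$ at $x$ and disjoint discs $\Delta_1',\Delta_2'$ at $y$ such that $h(\Delta_i(k))\subseteq\Delta_i'(k)$ for $i=1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The point $x$ lies in the closure of $\Delta(k)$ for every disc $\Delta$ at $x$. By continuity, both conditions are sufficient: in $ii)$, we get $h(x)\in(\Delta_1'\cup\{y\})\cap(\Delta_2'\cup\{y\})=\{y\}$.

Suppose that $h(x)=y$. There is a tube $W$ centered at $x$ whose classes are discs at $x$. Indeed, take $W_x$ if $x$ is a vertex, $\tau^{-1}(x)$ if $x$ is another point of the skeleton, and otherwise the closed disc with maximal point $x$ in the complement of the skeleton. Let $W'$ be a strictly affinoid domain containing $y$; in case $ii)$, choose it to be a tube of the same sort. As $X_2$ is separated, $W\cap h^{-1}(W')$ is a strictly affinoid domain. By Lemma \ref{lem:tube}, we may shrink $W$ so that $h(W)\subseteq W'$.

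In case $i)$, the functions on $W'$ that vanish at $y$ pull back to functions that vanish at $x$, hence on $W$. So $h(W)=\{y\}$. In case $ii)$, the reduction $\tilde h\colon\widetilde W\to\widetilde W'$ preserves generic points, so it is not constant. Take two closed points with distinct images. The classes over them and over their images are the required discs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\gamma(a,0)=a$, Lemma \ref{lem:paths} shows that $\varphi_{\cS_i}$ is definable on $X_i(k)$. So the points of each type form definable subsets of $X_i^{\cS_i}$, and $h_{\cS_1\cS_2}$ is definable on points of type 1. On points of type 2, its graph is given by Lemma \ref{lem:twodiscs}. There, a quantifier over the discs at $x$ is a quantifier over the pairs $(a,r)$ with $\gamma(a,r)=x$, and two discs are disjoint if and only if they share no $k$-point. By Lemma \ref{lem:paths}, both conditions are thus first-order in $\varphi_{\cS_1}(x)$ and $\varphi_{\cS_2}(y)$.
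\end{proof}

\begin{corollary}
Choosing a facade for each curve defines a functor $X\mapsto X^\cS$ from algebraic curves to $\cL_\BB$-definable sets, and one from strictly $k$-affinoid curves to $\cL_\BB^\an$-definable sets. Different choices give canonically isomorphic functors.
\end{corollary}

\begin{proof}
Combine Theorems \ref{thm:existence} and \ref{thm:main}. For the last assertion, take $h$ to be the identity.
\end{proof}

\section{Radial sets and definable sets}\label{sec:radial}

\subsection{Radial sets}

Let $S$ be a triangulation of $X$. A \emph{monomial} on an annulus of $X\setminus S$ with coordinate $u$ is a function $\lambda|u|^q$, with $\lambda\in|k|$ and $q\in\QQ$. A monomial on a cell $\tau^{-1}(x)$ is a constant $\lambda\in|k|$. Monomials factor through $\tau$. If an analytic function has no zero on a cell, its absolute value is a monomial there. For $\tau^{-1}(x)$, this holds because it is constant on each disc and continuous at $x$.

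\begin{definition}
A set $R\subseteq X$ is \emph{radial} if, for some triangulation $S$, its trace on each cell is a finite union of sets
\[\{\mu_1\bowtie_1\rho\bowtie_2\mu_2\},\]
where $\mu_1,\mu_2$ are monomials with values in $[0,1]$ and ${\bowtie_1},{\bowtie_2}\in\{<,\le\}$.
\end{definition}

\begin{remark}
This is \cite[Definition 7.1]{CKP} for finite triangulations. That definition also allows locally finite ones, which makes no difference on a compact curve. In general, finiteness is implicit in \cite[Theorem 7.5]{CKP} and is necessary for it: an infinite closed discrete set of $k$-points of the line is not definable.
\end{remark}

Call a set \emph{$S$-polyhedral} if its trace on each cell of $S$ is a Boolean combination of sets $\{\mu\rho^m\le\mu'\rho^n\}$, where $\mu,\mu'$ are monomials and $m,n\in\NN$. These sets form a Boolean algebra by definition.

\begin{lemma}\label{lem:polyhedral}\leavevmode
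\begin{enumerate}[$i)$]
\item Let $S'\supseteq S$ be a triangulation and $E'$ a cell of $S'$. The monomials of the cell of $S$ containing $E'$ restrict to monomials on $E'$, and $\rho=\mu\rho'$ on $E'$ for some monomial $\mu$. In particular, $S$-polyhedral sets are $S'$-polyhedral.
\item A set is radial if and only if it is $S$-polyhedral for some $S$. If it is non-empty, it then meets $X^\D$.
\end{enumerate}
\end{lemma}

\begin{proof}
$i)$ On a cell of kind (C1), monomials are constant and $\rho=\rho'$. For kind (C2), identify $U$ with the open unit disc or with an annulus centered at $0$. Then $\rho$ is $\rad$ or $\rad/|T|$ respectively, while $\rho'$ is $\rad/|T-c|$ or $\rad/r_0$ according to the shape of $E'$. When $U$ is an annulus, $T$ has no zero on $E'$, so $|T|$ is a monomial on $E'$. Both assertions follow.

$ii)$ Radial sets are clearly polyhedral. Let $R$ be $S$-polyhedral. Treating $\rho=0$ separately and extracting roots, we find on each cell a finite set of monomials, including $0$ and $1$, such that membership in $R$ depends only on the order relations among them and $\rho$. Two distinct monomials on an annulus agree at no more than one point of its skeleton, and such a point is of type 2. Add these points to $S$, which changes neither $\Gamma$ nor $\rho$. On each new cell, the order relations among our monomials are constant. Let $0=\mu_0<\dots<\mu_l=1$ be those with values in $[0,1]$. The trace of $R$ is a union of some of the sets $\{\rho=\mu_i\}$ and $\{\mu_i<\rho<\mu_{i+1}\}$, so $R$ is radial. If $a$ is a $k$-point of the cell, each of these sets contains $\gamma(a,r)$ for some $r\in[0,1]_k$. As the points outside the cells are of type 1, the last assertion follows.
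\end{proof}

\subsection{Definable subsets of \texorpdfstring{$X(k)\times|k|$}{X(k) x |k|}}

Let $\cS$ be a facade of $X$, with triangulation $S$.

\begin{proposition}\label{prop:normalform}
Let $Z\subseteq X(k)\times|k|$ be definable. Then $X\setminus S^{(1)}$ has a finite partition into sets $V$, each a subtube of some $W_x$ or a component of $X\setminus S$, such that $Z$ is given over each $V(k)$ by a Boolean combination of conditions
\begin{equation}\label{eq:normalform}
|g(a)|\,r^m\le|g'(a)|\,r^n,
\end{equation}
where each of $g,g'\in\cO(V)$ is zero or has finitely many zeros.
\end{proposition}

\begin{proof}
We may assume that $\cL=\cL_\BB^\an$, as this only enlarges the class of definable sets.

\smallbreak
\textbf{Step 1:} \textit{Tubes.} Let $x\in S^{(2)}$, and let $z$ be a closed embedding of $W_x$ in a unit polydisc. The map $\varepsilon:=(\red,f_{W_x})$ is injective and definable on $W_x(k)$. The map $\varepsilon\circ z^{-1}$ is definable too, since $f_{W_x}$ is analytic and $\red$ is given by the residues of finitely many analytic functions. Hence $z$ is definable on $W_x(k)$. By Theorem \ref{thm:QE} $i)$, $Z$ is given over $W_x(k)$ by conditions $|t(z(a))|\,r^m\le|t'(z(a))|\,r^n$.

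We claim that, for every term $t$, the map $t\circ z$ agrees with an analytic function on the $k$-points of some subtube. We argue by induction on $t$. Variables, constants and ring operations are clear. In the other cases, by Lemma \ref{lem:tube}, we may assume that the arguments are analytic functions of constant absolute value on a subtube $W$. Such a function is zero or invertible, which settles the inverse. Consider a separated series $F=\sum_\nu F_\nu(X)Y^\nu$ applied to tuples $p,q$ of such functions. If some $|p_i|>1$ or some $|q_j|\ge1$, the result is $0$ on $W(k)$. Otherwise $\sum_\nu F_\nu(p)q^\nu$ converges for the supremum norm, for which $\cO(W)$ is complete \cite[6.2.4/1]{BGR}. This proves the claim.

By Lemma \ref{lem:tube} again, the finitely many functions $|t\circ z|$ that occur are constant on the $k$-points of a subtube $V$. Over it, $Z$ has the form \eqref{eq:normalform} with $g,g'$ constant.

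\smallbreak
\textbf{Step 2:} \textit{Discs and annuli.} What remains of $X\setminus S^{(1)}$ is a finite union of components $V$ of $X\setminus S$. By Remark \ref{rem:component}, a chart $f$ embeds each of them in the line, definably on $k$-points. Theorem \ref{thm:QE} with $N=1$ gives the form \eqref{eq:normalform}, where $g$ and $g'$ are polynomials in $f$.
\end{proof}

\subsection{The correspondence}

\begin{theorem}\label{thm:radial}
Let $\cS$ be an $\cL$-facade of a curve $X$. The map $R\mapsto\varphi_\cS(R^\D)$ is a bijection from the radial subsets of $X$ to the $\cL$-definable subsets of $X^\cS$.
\end{theorem}

\begin{proof}
Let $R$ be radial. By Lemmas \ref{lem:polyhedral} and \ref{lem:refine}, it is $S'$-polyhedral for the triangulation $S'$ of some facade $\cS'$. At the point $\gamma'(a,r)$, the function $\rho'$ has value $r$ and a monomial $\mu$ has value $\mu(a)$, which is a definable function of $a$ thanks to the charts. So $\{(a,r):\gamma'(a,r)\in R\}$ is definable. By Lemma \ref{lem:paths}, so is $\varphi_{\cS'}(R^\D)$. Theorem \ref{thm:main}, applied to the identity, shows that $\varphi_\cS(R^\D)$ is definable.

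Two radial sets are polyhedral for a common triangulation, and so is their symmetric difference. If it misses $X^\D$, it is empty by Lemma \ref{lem:polyhedral}. This proves injectivity.

For surjectivity, let $H\subseteq X^\D$ be such that $\varphi_\cS(H)$ is definable. The set
\[Z:=\{(a,r):\gamma(a,r)\in H\}\]
is definable by Lemma \ref{lem:paths}, and we apply Proposition \ref{prop:normalform} to it. Let $S'\supseteq S$ be a triangulation containing the zeros of all the non-zero functions in \eqref{eq:normalform}, and a point of each $V$ that is a disc. By (C1) and (C2), every cell $E$ of $S'$ lies in a single $V$. The corresponding functions $|g|$ and $|g'|$ are monomials on $E$.

Let $y\in E^\D$, and choose $a\in E(k)$ with $y=\gamma'(a,\rho'(y))$. Since $\Gamma\subseteq\Gamma'$, the path from $a$ to $\Gamma'$ is an initial part of the path from $a$ to $\Gamma$, so $y=\gamma(a,\rho(y))$. Thus $y\in H$ if and only if $(a,\rho(y))\in Z$. Monomials on $E$ take the same value at $a$ and at $y$, so this is a fixed Boolean combination of the conditions
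\[|g(y)|\,\rho(y)^m\le|g'(y)|\,\rho(y)^n.\]
Let $R_E$ be the set of points of $E$, of any type, that satisfy this combination, and set $R:=(H\cap S'^{(1)})\cup\bigcup_ER_E$. Then $R^\D=H$. On each $E$, the function $\rho$ is a monomial times $\rho'$, so $R$ is $S'$-polyhedral. It is radial by Lemma \ref{lem:polyhedral}.
\end{proof}

\end{document}
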